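\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gset}{\mathcal{G}}
\newcommand{\bset}{\mathcal{B}}
\newcommand{\sset}{\mathcal{S}}
\newcommand{\lset}{\mathcal{L}}
\newcommand{\pset}{\mathcal{P}}
\newcommand{\rset}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Near-Optimal Quantum Subsystem Codes on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question in quantum error correction is how good a code can be when its qubits are the vertices of a given graph and its checks must follow the edges. Baspin and Krishna showed that treewidth limits the distance of such a code. Matching constructions were known for special graphs, such as planar grids, but it was open whether large treewidth is enough in general. Let $f(w)$ be the largest distance that a subsystem code can achieve on every graph of treewidth at least $w$. Placing a planar code on a grid minor cannot guarantee more than $O(\sqrt w)$. We prove that
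\[
w/\polylog w\ \le\ f(w)\ \le\ O\big(w/\sqrt{\log w}\big).
\]
The codes in the lower bound use one qubit per vertex and checks of weight at most two, and they encode $w/\polylog w$ logical qubits. No subsystem code on a graph of treewidth $w$ has distance above $w+1$, so this determines the optimal distance on every graph up to a polylogarithmic factor. On every graph of bounded degree we also determine the whole trade-off between distance and dimension up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

A quantum subsystem code~\cite{Poulin} is specified by a list of Pauli operators, called its \emph{checks}. If the checks commute, it is a stabilizer code. A device allows only certain pairs of qubits to interact, and these pairs form a graph $G$. We say that a code is \emph{on $G$} if it has one qubit for each vertex of $G$ and every check is supported on a clique of $G$. In other words, the connectivity graph of the code is a subgraph of $G$. The code is \emph{two-body} if every check acts on at most two qubits.

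The limits imposed by $G$ were first studied for lattices. Bravyi and Terhal~\cite{BT} proved that a local code on $n$ qubits in $D$ dimensions has distance $d=O(n^{1-1/D})$. Bravyi~\cite{Bravyi} proved that in the plane the number $k$ of logical qubits satisfies $kd=O(n)$, and he matched this bound by generalizing the Bacon--Shor code~\cite{Bacon}. Nearly optimal subsystem codes in higher dimensions were found by Bacon, Flammia, Harrow and Shi~\cite{BFHS}. Baspin and Krishna~\cite{BK} turned to arbitrary graphs, and showed that a stabilizer code on a graph $G$ of bounded degree has distance $O(\tw(G))$, where $\tw(G)$ is the treewidth. Bounds on $k$ in terms of separators appear in~\cite{BK,BGKL}.

These results leave open the converse. Is small treewidth the only obstruction to large distance? Let $f(w)$ be the largest $d$ such that on every graph of treewidth at least $w$ there is a code with $k\ge1$ and distance at least $d$. The natural approach is to place a planar code on a grid minor. Such a code has distance at most linear in the side of the grid. The polynomial grid-minor theorems~\cite{CC16,CT,Haj} provide a side of roughly $w^{1/6}$, and complete graphs show that one cannot guarantee more than $O(\sqrt w)$. The closest earlier construction is the wire code of Baspin and Williamson~\cite{BW}. They convert a stabilizer code, together with a low-density embedding of its Tanner graph, into a subsystem code with checks of weight three, and they apply this to lattices and to expanders. Their method can be combined with the constant-congestion routings of~\cite{Chuzhoy,CE}. However, it then stores several qubits at a vertex, so it gives a code on a blow-up of $G$ rather than on $G$. In this paper we answer the question for every graph.

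\begin{theorem}\label{thm:main}
There are constants $c,w_0$ such that on every graph of treewidth $w\ge w_0$ there is a two-body code with at least $w/\log^c w$ logical qubits and distance at least $w/\log^c w$.
\end{theorem}

The next theorem shows that this is nearly optimal for each individual graph, and that some logarithmic loss is unavoidable. Its first part extends the bound of~\cite{BK} to subsystem codes and to arbitrary degrees.

\begin{theorem}\label{thm:upper}
Every code on a graph $G$ with $k\ge1$ has distance at most $\tw(G)+1$. If $G$ is a hypercube of treewidth $w$, then the distance is $O(w/\sqrt{\log w})$. In particular, $f(w)=O(w/\sqrt{\log w})$.
\end{theorem}

Noncommuting checks are essential in Theorem~\ref{thm:main}, since stabilizer codes on triangle-free graphs have distance $1$ (Observation~\ref{obs:stab}). The $D$-dimensional grid with $n$ vertices and equal sides has treewidth $\Omega(n^{1-1/D})$, and a bounded-degree expander has treewidth $\Omega(n)$. This gives the following special cases.

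\begin{corollary}
For every fixed $D\ge 2$, there is a two-body code on the $n$-vertex $D$-dimensional grid with $k,d\ge n^{1-1/D}/\polylog n$. On every $n$-vertex expander of bounded degree, whatever its girth, there is a two-body code with $k,d\ge n/\polylog n$.
\end{corollary}

We also determine how many qubits can be encoded at a given distance. Let $\kappa_d(G)$ be the largest number of logical qubits of a code on $G$ with distance at least $d$, or $0$ if there is no such code. Let $\tau_w(G)$ be the least number of vertices whose deletion leaves a graph of treewidth less than $w$.

\begin{theorem}\label{thm:rate}
There is a constant $c$ such that, for every graph $G$ with $n\ge4$ vertices and maximum degree $\Delta$, and for every integer $d\ge4$,
\[
\frac{\tau_{\lceil d\log^c d\rceil}(G)}{\log^c n}\ \le\ \kappa_d(G)\ \le\ (2\Delta+1)\,\tau_{\lfloor d/4\rfloor}(G).
\]
The lower bound is attained by two-body codes.
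\end{theorem}

For the planar grid $\tau_w=O(n/w)$, so the upper bound recovers Bravyi's inequality. Our exponent $c$ is large, and we have not tried to reduce it. All our results concern the parameters $k$ and $d$; we make no claim about thresholds or fault-tolerant syndrome extraction.

The proof of Theorem~\ref{thm:main} is built around an object that we call a \emph{layout}. It consists of disjoint trees, called hubs, which are joined by paths, called wires. Hubs are shared with nothing, while any other vertex may lie on two wires. We write the checks of a good quantum LDPC code~\cite{PK} as a network of small linear equations, much as in~\cite{BFHS,BW}. Hubs represent the nodes of this network, and each wire carries one bit. A Pauli operator on one qubit has two binary coordinates, so two wires fit into a single vertex. The price is that every shared vertex changes the commutation relations, and this may destroy the stabilizers. The change depends only on the parity of the number of vertices that two wires share. We correct all these parities at once, after passing to a subgraph in which the vertices of degree three are far apart. To find the layout we use the path-of-sets systems of Chekuri and Chuzhoy~\cite{CC16}, and the method of embedding an expander with congestion two from~\cite{CL,CC15}.

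\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple unless we call them multigraphs. A graph is \emph{subcubic} if its maximum degree is at most $3$. For $C\subseteq V(G)$, we write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$. Logarithms have base $2$.

A \emph{tree-decomposition} of $G$ assigns a bag $X_t\subseteq V(G)$ to every node $t$ of a tree $T$. Every edge must lie inside some bag, and the bags containing any given vertex must form a nonempty subtree. The \emph{treewidth} $\tw(G)$ is the least possible size of a largest bag, minus one. It does not increase when we take minors. We will need one elementary claim.

\begin{claim}\label{claim:group}
Let $J$ be a connected subcubic graph, let $Y\subseteq V(J)$, and let $\omega\ge1$ be an integer. Then $J$ contains $\lfloor |Y|/(2\omega)\rfloor$ disjoint trees, each with at least $\omega$ vertices of $Y$.
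\end{claim}

\begin{proof}
Root a spanning tree at a leaf, so that every vertex has at most two children. Take a lowest vertex whose subtree contains at least $\omega$ vertices of $Y$. This subtree contains at most $2(\omega-1)+1$ of them. Remove it, and repeat for as long as at least $\omega$ vertices of $Y$ remain.
\end{proof}

\subsection{Subsystem Codes}

We use the usual description of Pauli operators, up to phase, by binary vectors. Let $\PP=\mathbb F_2^2$, with the form $\ip{(x,z)}{(x',z')}=xz'+zx'$. For a set $V$ of qubits, the space $\PP^V$ carries the nondegenerate alternating form $\ip{b}{b'}=\sum_{v}\ip{b_v}{b'_v}$. Two operators commute exactly when their vectors are orthogonal. The \emph{support} of $b$ is $\{v: b_v\ne0\}$, and its \emph{weight} is the size of the support.

A \emph{code} is a subspace $\gset\subseteq\PP^V$, together with a spanning set of checks. We put
\[
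\bset=\gset^\perp,\qquad \sset=\gset\cap\bset,\qquad \lset=\bset/\sset .
\]
The space $\sset$ of \emph{stabilizers} is the radical of the form on $\bset$. Hence the form is nondegenerate on $\lset$, and $\dim\lset=2k$, where $k$ is the \emph{number of logical qubits}. If $k\ge1$, the \emph{distance} is the least weight of a vector in $\sset^\perp\setminus\gset$. This is the standard, or dressed, distance. A \emph{stabilizer code} is a code with $\gset=\sset$.

We only use the distance through the following form of the cleaning lemma of~\cite{BT,Bravyi}.

\begin{observation}\label{obs:clean}
A code with $k\ge1$ has distance at least $d$ if and only if, for every $U\subseteq V$ with $|U|<d$ and every $b\in\bset$, some $s\in\sset$ agrees with $b$ on $U$.
\end{observation}

\begin{proof}
Let $\sset|_U\subseteq\bset|_U$ be the projections to $\PP^U$. The vectors of $\sset^\perp$ supported in $U$ form the space $(\sset|_U)^\perp$. Those of $\gset=\bset^\perp$ form the space $(\bset|_U)^\perp$. The two spaces coincide if and only if $\sset|_U=\bset|_U$.
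\end{proof}

A stabilizer code is \emph{$\omega$-sparse} if every check has weight between $1$ and $\omega$, and every qubit lies in the supports of between $1$ and $\omega$ checks. We rely on the existence of asymptotically good quantum LDPC codes.

\begin{theorem}[\cite{PK}; see also \cite{LZ}]\label{thm:ldpc}
There are constants $\omega\ge3$ and $\epsilon>0$ such that, for every sufficiently large $N$, there is an $\omega$-sparse stabilizer code with at most $N$ qubits, at least $\epsilon N$ logical qubits, and distance at least $\epsilon N$.
\end{theorem}

The statement holds for all large $N$ because consecutive block lengths in these constructions have bounded ratio. Every qubit lies in some check, since otherwise the distance would be $1$.

\subsection{Linkedness and Path-of-Sets Systems}

Disjoint vertex sets $A,B$ are \emph{linked} in a graph if any $A'\subseteq A$ and $B'\subseteq B$ of equal size are joined by $|A'|$ vertex-disjoint paths. A set $A$ is \emph{node-well-linked} if the same holds for any two subsets of $A$ of equal size.

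\begin{definition}[\cite{CC16}]
A \emph{strong path-of-sets system} of width $m$ and length $\ell$ in a graph $H$ has the following parts.
\begin{itemize}
\item There are disjoint vertex sets $S_1,\dots,S_\ell$, each inducing a connected subgraph.
\item Each $S_i$ has two disjoint subsets $A_i,B_i$ of size $m$. They are linked in $H[S_i]$, and each is node-well-linked in $H[S_i]$.
\item For $i<\ell$, there is a family $\pset_i$ of $m$ paths from $B_i$ to $A_{i+1}$. All these paths are pairwise vertex-disjoint, and none has an inner vertex in any $S_j$.
\end{itemize}
\end{definition}

\begin{theorem}[\cite{CC16}]\label{thm:pos}
There are constants $c',c''$ such that, for all integers $m,\ell>2$, every graph of treewidth $w$ with $w/\log^{c'}w>c''m\ell^{48}$ contains a strong path-of-sets system of width $m$ and length $\ell$.
\end{theorem}

\subsection{Cut-Matching Game and Routing in Expanders}

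A multigraph is an \emph{$\alpha$-expander} if every set $U$ of at most half of its vertices has at least $\alpha|U|$ edges leaving it. The cut-matching game starts with an even number $m$ of isolated vertices. In each round the cut player splits the vertices into two halves, and the matching player adds a perfect matching between the halves.

\begin{theorem}[\cite{KRV}]\label{thm:krv}
The cut player has a randomized strategy that, against any matching player, produces a $\frac12$-expander within $O(\log^2m)$ rounds with positive probability.
\end{theorem}

\begin{theorem}[\cite{CN}]\label{thm:cn}
There is a constant $c$ such that, for $0<\alpha<1$, every $\alpha$-expander with $m$ vertices and maximum degree at most $\gamma$ contains as a minor every graph with at most $\frac{m}{c\log m}(\alpha/\gamma)^c$ vertices and edges.
\end{theorem}

Call a vertex set $Y$ \emph{routable} if, for every family of disjoint pairs from $Y$, there are vertex-disjoint paths joining these pairs. The following consequence of Theorem~\ref{thm:cn} is proved in the Appendix.

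\begin{corollary}\label{cor:routable}
Let $X$ be a multigraph on $m$ vertices that is a $\frac12$-expander of maximum degree $O(\log^2m)$. If $m$ is sufficiently large, then $X$ has a routable set of size at least $m/\polylog m$.
\end{corollary}

\subsection{Starting Point}

A \emph{long subdivision} of $H$ is obtained by replacing every edge with a path that has at least two inner vertices. The new vertices will give us room to correct parities.

\begin{theorem}\label{thm:start}
Every graph of sufficiently large treewidth $w$ has a subgraph that is a long subdivision of a subcubic graph of treewidth at least $w/\polylog w$.
\end{theorem}

The proof is in the Appendix. It alternates contractions with the degree-$3$ treewidth sparsifiers of~\cite{CC15}. This idea is due to Korhonen~\cite{Korhonen}, who used it to find induced minors.

\section{A Layout}\label{sec:layout}

We now define the object that connects the graph theory with the codes.

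\begin{definition}
Let $F$ be a graph without isolated vertices. A \emph{layout} of $F$ in a graph $H$ consists of:
\begin{itemize}
\item pairwise disjoint trees $T_u\subseteq H$ for $u\in V(F)$, called \emph{hubs}; and
\item for each edge $e=uu'$ of $F$, a path $P_e$ from $T_u$ to $T_{u'}$, called a \emph{wire}, that has at least one inner vertex and has no inner vertex in a hub.
\end{itemize}
We require that no two wires share an end, and that every vertex lies on at most two wires.
\end{definition}

The following theorem turns layouts into codes.

\begin{theorem}\label{thm:code}
Let $\omega\ge3$, and consider an $\omega$-sparse stabilizer code with $N$ qubits, $k\ge1$ logical qubits and distance $d$. There is a graph $F$ with at most $(\omega+1)N$ vertices, all of degree between $1$ and $\omega$, with the following property. If $H$ contains a layout of $F$, and $G$ contains a long subdivision of $H$, then there is a two-body code on $G$ with $k$ logical qubits and distance at least $d/(2\omega)$.
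\end{theorem}

\begin{proof}
Let $\sset_0\subseteq\PP^N$ be the space of stabilizers of the given code, and let $W=\sset_0^\perp$. The radical of $W$ is $\sset_0$. We will construct an injective linear map $\Phi:W\to\PP^{V(G)}$ that preserves the form, and whose image is cut out by equations on the vertices and edges of $G$.

\paragraph{Step 1: the graph $F$.}
We refer to the vertices of $F$ as nodes. There is a \emph{data node} $i$ for each qubit $i$. For each check $s$, with support $\{i_1,\dots,i_r\}$, there are nodes $(s,1),\dots,(s,r)$. They form a path in this order, and $(s,j)$ is also adjacent to $i_j$. The bounds on the size and degrees of $F$ follow from sparsity.

Give each node $u$ an unknown $a_u\in\PP$, and write $a_{(s,j)}=(y_{s,j},t_{s,j})$. For every check $s$, impose the \emph{edge equations}
\[
t_{s,j}=\ip{s_{i_j}}{a_{i_j}}\quad(1\le j\le r),\qquad\qquad y_{s,j+1}=y_{s,j}+t_{s,j}\quad(1\le j<r),
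\]
and the \emph{node equations} $y_{s,1}=0$ and $y_{s,r}+t_{s,r}=0$. There is exactly one edge equation for each edge $e=uu'$ of $F$. It has the form $\lambda_{e,u}(a_u)=\lambda_{e,u'}(a_{u'})$, where $\lambda_{e,u},\lambda_{e,u'}$ are linear functionals on $\PP$. We denote the common value of the two sides by $x_e$.

The values $a=(a_1,\dots,a_N)$ at the data nodes determine all other values, since $y_{s,j}=t_{s,1}+\dots+t_{s,j-1}$. The last node equation for $s$ then says that $\ip sa=0$. So the solutions of the system correspond linearly and bijectively to the vectors $a\in W$. From now on we regard each $a_u$ and each $x_e$ as a linear function of $a\in W$. Each of these functions depends on at most $\omega$ of the qubits $1,\dots,N$.

\paragraph{Step 2: regions and their parities.}
Identify $V(H)$ with the corresponding vertices of the subdivision in $G$. For a vertex $v$ of $H$ and an edge $g$ of $H$ at $v$, let the \emph{port} $p(v,g)$ be the neighbor of $v$ on the path replacing $g$. Since the subdivision is long, all ports are distinct, and none belongs to $V(H)$.

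We will choose a \emph{region} $R_u\subseteq V(G)$ for each node $u$ of $F$, and a region $R_e\subseteq V(G)$ for each edge $e$ of $F$, so that:
\begin{enumerate}
\item[(R1)] Every region is nonempty and induces a connected subgraph. If $u$ is an end of $e$, then some edge of $G$ joins $R_u$ to $R_e$.
\item[(R2)] The region of a node is disjoint from all other regions. Every vertex lies in at most two regions.
\item[(R3)] $|R_u|$ is odd if and only if $u$ is a data node, and $|R_e\cap R_f|$ is even for all edges $e\ne f$.
\end{enumerate}
To begin, let $R_u$ be the vertex set of the subdivided hub $T_u$, and let $R_e$ be the set of inner vertices of the subdivided wire $P_e$. No wire uses an edge of a hub, and every edge of $H$ lies on at most two wires. Hence (R1) and (R2) hold. We obtain (R3) by corrections of two kinds.

Suppose that $|R_u|$ has the wrong parity. Choose an edge $e$ of $F$ at $u$. Let $v$ be the end of $P_e$ in $T_u$, and let $g$ be the edge of $P_e$ at $v$. No other wire contains $v$, so $p(v,g)$ lies in $R_e$ and in no other region. Move it from $R_e$ to $R_u$. It is the first vertex of the path formed by $R_e$, which originally has at least five vertices, so (R1) and (R2) are preserved.

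Suppose next that $|R_e\cap R_f|$ is odd. Then $P_e$ and $P_f$ have a common vertex in $H$, and all their common vertices are inner vertices of both. Traverse $P_e$ from one end. Let $v$ be the first vertex that lies on $P_f$, and let $g$ be the edge by which we reach $v$. Then $g$ is not on $P_f$, and no third wire contains $v$. So $p(v,g)$ lies in $R_e$ and in no other region. Add it to $R_f$, and keep it in $R_e$. It is adjacent to $v\in R_f$, so again (R1) and (R2) are preserved.

In the first kind of correction, $v$ lies in a hub and determines $u$. In the second kind, $v$ lies outside the hubs and determines the pair $\{e,f\}$. Thus different corrections use different ports. Each of them changes exactly one of the parities in (R3), so after all corrections (R3) holds.

\paragraph{Step 3: the checks.}
Consider a vertex $v$ of $G$ that is not in the region of a node. By (R2), we can assign a different coordinate of $\PP$ to each edge $e$ with $v\in R_e$. For $b\in\PP^{V(G)}$, we write $b_v[e]$ for this coordinate of $b_v$. The remaining coordinates at $v$, if any, are \emph{idle}. We impose the following equations on $b$:
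\begin{itemize}
\item every idle coordinate is $0$;
\item $b_v=b_{v'}$ whenever $v,v'$ are adjacent vertices of the same region $R_u$;
\item $b_v[e]=b_{v'}[e]$ whenever $v,v'$ are adjacent vertices of the same region $R_e$;
\item $\lambda_{e,u}(b_v)=b_{v'}[e]$ whenever $u$ is an end of $e$, and $v\in R_u$ is adjacent to $v'\in R_e$;
\item $b_v$ satisfies the node equations of $u$, if there are any, for every $v\in R_u$.
\end{itemize}
Each scalar equation can be written as $\ip hb=0$, where $h$ is supported on one vertex or on two adjacent vertices. We take these vectors $h$ as the checks. They define a two-body code on $G$, and its space $\bset$ is the set of solutions.

By (R1), a solution has a single value on each $R_u$, and its coordinate $[e]$ has a single value on each $R_e$. These values satisfy the system of Step~1, and conversely every solution of that system arises in this way. Therefore $\bset=\Phi(W)$, where $\Phi$ is the injective linear map given by
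\[
\Phi(a)_v=a_u\quad(v\in R_u),\qquad\qquad \Phi(a)_v[e]=x_e\quad(v\in R_e),
\]
with $0$ in all idle coordinates.

\paragraph{Step 4: the parameters.}
Let $a,a'\in W$. A vertex with an idle coordinate contributes nothing to $\ip{\Phi(a)}{\Phi(a')}$. So, by (R2) and (R3),
\[
\ip{\Phi(a)}{\Phi(a')}=\sum_{u\in V(F)}|R_u|\,\ip{a_u}{a'_u}+\sum_{\{e,f\}}|R_e\cap R_f|\,(x_ex'_f+x_fx'_e)=\sum_{i=1}^N\ip{a_i}{a'_i},
\]
where the middle sum runs over unordered pairs of distinct edges of $F$. Thus $\Phi$ preserves the form. It follows that $\sset=\Phi(\sset_0)$, and that the new code has $k$ logical qubits.

Finally, let $U\subseteq V(G)$ with $|U|<d/(2\omega)$. Each entry $\Phi(a)_v$ depends on at most $2\omega$ qubits of $a$. Hence there is a set $I$ of fewer than $d$ qubits such that $a|_I$ determines $\Phi(a)|_U$. Given $a\in W$, Observation~\ref{obs:clean} provides $s\in\sset_0$ that agrees with $a$ on $I$. Then $\Phi(s)\in\sset$ agrees with $\Phi(a)$ on $U$. By Observation~\ref{obs:clean} again, the new code has distance at least $d/(2\omega)$.
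\end{proof}

It remains to find layouts. The following theorem is proved in the next section.

\begin{theorem}\label{thm:layout}
There is a constant $c_1$ with the following property. Let $H$ be a subcubic graph of sufficiently large treewidth $w$. Let $F$ be a graph with at most $w/(\omega\log^{c_1}w)$ vertices, all of degree between $1$ and $\omega$. Then $H$ contains a layout of $F$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have treewidth $w\ge w_0$. By Theorem~\ref{thm:start}, it contains a long subdivision of a subcubic graph $H$ of treewidth $w'$, where $w/\polylog w\le w'\le w$. Take $\omega$ and $\epsilon$ from Theorem~\ref{thm:ldpc}, and apply that theorem with
\[
N=\left\lfloor \frac{w'}{\omega(\omega+1)\log^{c_1}w'}\right\rfloor .
\]
Let $F$ be the graph that Theorem~\ref{thm:code} associates with the resulting code. By Theorem~\ref{thm:layout}, $H$ contains a layout of $F$. So there is a two-body code on $G$ with at least $\epsilon N$ logical qubits and distance at least $\epsilon N/(2\omega)$. Both quantities are at least $w/\log^cw$ for a suitable constant $c$.
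\end{proof}

\section{Constructing a Layout}\label{sec:construct}

In this section we prove Theorem~\ref{thm:layout}. We place all hubs in the first set of a path-of-sets system, and use the other sets to route the wires.

Let $\gamma=\Theta(\log^2w)$ be an upper bound on the number of rounds in Theorem~\ref{thm:krv} for all $m\le w$, and let $\ell=\gamma+1$. By Theorem~\ref{thm:pos}, $H$ contains a strong path-of-sets system of length $\ell$ and even width $m$, where $w/\polylog w\le m\le w$.

\subsection{Step 1: An Expander}

For $1<i<\ell$, choose $m$ disjoint paths from $A_i$ to $B_i$ in $H[S_i]$. Together with $\pset_1,\dots,\pset_{\ell-1}$, they form $m$ disjoint paths from $B_1$ to $A_\ell$. We call them \emph{lines}, and write $L_b$ for the line that starts at $b\in B_1$. It meets $S_1$ only in $b$. For each $i\ge2$, it contains exactly one vertex of $A_i$.

We play the cut-matching game on the vertex set $B_1$, using the set $S_{i+1}$ in round $i$. Through the lines, the two halves chosen by the cut player correspond to two halves of $A_{i+1}$. Since $A_{i+1}$ is node-well-linked, these are joined by $m/2$ disjoint paths in $H[S_{i+1}]$, which we call \emph{rungs}. For each rung with ends on $L_b$ and $L_{b'}$, the matching player adds the edge $bb'$. This is a perfect matching between the two halves.

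By Theorem~\ref{thm:krv}, some play of the game produces a $\frac12$-expander $X$ on $B_1$, of maximum degree at most $\gamma$. Fix this play. Its rungs are pairwise disjoint, and they avoid $S_1$. Hence every vertex of $H$ lies on at most one line and on at most one rung.

\subsection{Step 2: Hubs and Wires}

By Corollary~\ref{cor:routable}, $X$ has a routable set $Y\subseteq B_1$ with $|Y|\ge w/\polylog w$. If $c_1$ is large enough, then $|Y|\ge2\omega|V(F)|$. Apply Claim~\ref{claim:group} to $H[S_1]$ and $Y$. We obtain disjoint trees $T_u\subseteq H[S_1]$ for $u\in V(F)$, each with at least $\omega$ vertices of $Y$. These are the hubs.

For every node $u$ and every edge $e$ of $F$ at $u$, choose a vertex $b(u,e)\in Y\cap V(T_u)$, so that all chosen vertices are distinct. Since $Y$ is routable, $X$ contains disjoint paths $Q_e$, where $Q_e$ joins $b(u,e)$ to $b(u',e)$ for $e=uu'$.

Let $U_e\subseteq H$ be the union of the paths $L_b-b$ for $b\in V(Q_e)$ and of the rungs that represent the edges of $Q_e$. This subgraph is connected and disjoint from $S_1$. It contains the second vertex of $L_{b(u,e)}$ and the second vertex of $L_{b(u',e)}$. So there is a path $P_e$ from $b(u,e)$ to $b(u',e)$ whose inner vertices form a nonempty subset of $V(U_e)$. We take $P_e$ as the wire of $e$.

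The ends of the wires are distinct. Their inner vertices avoid $S_1$, and therefore the hubs. Since the paths $Q_e$ are disjoint, each line and each rung is used in the definition of at most one $U_e$. So every vertex lies on at most two wires. This proves Theorem~\ref{thm:layout}.\qed

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Fix a code on a graph $G$ with $k\ge1$ logical qubits and distance $d$. For $U\subseteq V(G)$, let $\lset(U)\subseteq\lset$ consist of the classes that have a representative in $\bset$ supported in $U$. As in~\cite{BT,BK}, we clean small separators and split operators along them.

\begin{claim}\label{claim:split}
Let $Z\subseteq V(G)$, and let $C$ range over the vertex sets of the components of $G-Z$. If $b\in\bset$ vanishes on $Z$, then its class lies in $\sum_C\lset(C)$. If $|Z|<d$, then $\lset=\sum_C\lset(C)$.
\end{claim}

\begin{proof}
Write $b=\sum_Cb_C$, where $b_C$ is supported in $C$. The support of a check $h$ is a clique, so it meets at most one of the sets $C$. Hence $\ip h{b_C}$ is either $0$ or equal to $\ip hb=0$. Thus every $b_C$ lies in $\bset$. If $|Z|<d$, then by Observation~\ref{obs:clean} every class has a representative that vanishes on $Z$.
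\end{proof}

\begin{lemma}\label{lem:thin}
If $C\subseteq V(G)$ satisfies $|N(C)|+\tw(G[C])+1<d$, then $\lset(C)=0$.
\end{lemma}

\begin{proof}
Take an optimal tree-decomposition of $G[C]$, with tree $T$ and bags $X_t$. We first show:
\begin{quote}
$(*)$ If $U\subseteq C$ and $\lset(U)\ne0$, then for every $t\in V(T)$ some component $C'$ of $G[C]-X_t$ meets $U$ and has $\lset(C')\ne0$.
\end{quote}
The set $Z=X_t\cup N(C)$ has fewer than $d$ vertices, and the form on $\lset$ is nondegenerate. So, by Claim~\ref{claim:split}, there is a component $C'$ of $G-Z$ such that $\lset(C')$ is not orthogonal to $\lset(U)$. Then $\lset(C')\ne0$, and $C'$ meets $U$. Since $C'$ meets $C$ and avoids $N(C)$, it is a component of $G[C]-X_t$. This proves $(*)$.

Suppose that $\lset(C)\ne0$. Choose any node $t_1$, and apply $(*)$ to $C$ and $t_1$ to get a component $C_1$. Given $t_j$ and $C_j$, observe that the nodes whose bags meet $C_j$ lie in a single component $T_j$ of $T-t_j$. Let $t_{j+1}$ be the neighbor of $t_j$ in $T_j$, and apply $(*)$ to $C_j$ and $t_{j+1}$ to get $C_{j+1}$.

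The sets $C_j$ and $C_{j+1}$ intersect, so $T_j$ and $T_{j+1}$ intersect. If we had $t_{j+2}=t_j$, they would be the two sides of the edge $t_jt_{j+1}$, which are disjoint. Hence $t_1,t_2,\dots$ is an infinite walk that never backtracks. A finite tree has no such walk.
\end{proof}

Taking $C=V(G)$ gives $d\le\tw(G)+1$, which is the first part of Theorem~\ref{thm:upper}.

Now let $G$ be the hypercube of dimension $r$. Its treewidth is $w=\Theta(2^r/\sqrt r)$~\cite{CK}. It has no triangles, so all checks have weight at most two. Choose a basis of $\gset$ from among the checks, and let $G'$ be the spanning subgraph of $G$ whose edges are the supports of the basis vectors of weight two. With this basis as its checks, the code is on $G'$. By linear independence, every vertex set $U$ spans at most $\dim\PP^U=2|U|$ edges of $G'$.

In particular, a subcube of dimension $j$ contains at most $2^{j+1}$ edges of $G'$, and one of its $j$ directions contains at most $2^{j+1}/j$ of them. Deleting one end of each such edge separates, in $G'$, the two halves of the subcube. By induction on the dimension,
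\[
d\ \le\ \tw(G')+1\ \le\ 1+\sum_{j=1}^r\frac{2^{j+1}}{j}\ =\ O\!\left(\frac{2^r}{r}\right)\ =\ O\!\left(\frac{w}{\sqrt{\log w}}\right).
\]
The treewidths of consecutive hypercubes have bounded ratio, so the bound on $f(w)$ holds for all $w$. This proves Theorem~\ref{thm:upper}.\qed

\medskip
For completeness, we show why Theorem~\ref{thm:main} has no analogue for stabilizer codes. This is a well-known special case of the structure of commuting two-body interactions~\cite{BV}.

\begin{observation}\label{obs:stab}
A two-body stabilizer code with $k\ge1$ has distance $1$.
\end{observation}

\begin{proof}
Suppose that the distance is at least $2$. We claim that every qubit $v$ lies in a set $U$ that supports $|U|$ independent stabilizers. If two checks $s,s'$ have $\ip{s_v}{s'_v}=1$, then, since they commute, they have the same support of size two, and we take this support as $U$. Otherwise some nonzero vector supported on $v$ is orthogonal to all checks. It has weight $1$, so it lies in $\sset$, and we take $U=\{v\}$.

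These $|U|$ stabilizers span their own orthogonal complement in $\PP^U$. Hence any $b\in\sset^\perp$ can be made zero on $U$ by adding a stabilizer supported in $U$. Doing this for each $v$ in turn shows that $\sset^\perp=\sset$, which contradicts $k\ge1$.
\end{proof}

\section{Extensions}\label{sec:extensions}

In this section we extend both bounds to codes with many logical qubits, and prove Theorem~\ref{thm:rate}.

\subsection{The Lower Bound}

Let $c_2,w_0$ be the constants of Theorem~\ref{thm:main}, and put $D=\lceil d\log^cd\rceil$. We choose $c\ge c_2+2$ so large that, for all $d\ge4$, every $w\ge D$ satisfies $w\ge w_0$ and $w/\log^{c_2}w\ge d$. We may assume that $\tau_D(G)\ge1$.

\begin{claim}\label{claim:pack}
$G$ contains disjoint subgraphs $G_1,\dots,G_p$ of treewidths $w_1,\dots,w_p\ge D$ such that $\sum_i(w_i+1)\ge\tau_D(G)/\log n$.
\end{claim}

\begin{proof}
We use the standard fact that every graph $J$ has a set of at most $\tw(J)+1$ vertices whose deletion leaves components with at most $|V(J)|/2$ vertices each. Let level $0$ consist of $G$. From each graph at level $j$ delete such a set, and put the resulting components of treewidth at least $D$ at level $j+1$.

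The graphs at level $j$ are disjoint, and each has between $2$ and $n/2^j$ vertices. So at most $\log n$ levels are nonempty. Deleting all the chosen sets from $G$ leaves treewidth less than $D$, so their total size is at least $\tau_D(G)$. The graphs at the level with the largest share of this total satisfy the claim.
\end{proof}

Apply Theorem~\ref{thm:main} to each $G_i$. At every vertex outside these subgraphs, add all vectors supported on that vertex as checks. The spaces $\bset$ and $\sset$ of the resulting two-body code are the direct sums of the corresponding spaces for the graphs $G_i$. By Observation~\ref{obs:clean}, its distance is at least $d$. Its number of logical qubits is at least
\[
\sum_{i=1}^p\frac{w_i}{\log^{c_2}w_i}\ \ge\ \frac{\tau_D(G)}{2\log^{c_2+1}n}\ \ge\ \frac{\tau_D(G)}{\log^cn}.
\]

\subsection{The Upper Bound}

Let $w=\lfloor d/4\rfloor$, and let $S$ be a set of $\tau_w(G)$ vertices with $\tw(G-S)<w$. We enlarge $S$ so that the remaining components also have small neighborhoods. This is the usual construction of a protrusion decomposition; see~\cite{FLMS}.

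\begin{claim}\label{claim:protrusion}
There is a set $Z\supseteq S$ with $|Z|\le(2\Delta+1)|S|$ such that every component $C$ of $G-Z$ has $|N(C)|<3w$.
\end{claim}

\begin{proof}
Take a tree-decomposition of $G-S$, with a rooted tree $T$ and bags $X_t$ of size at most $w$. Charge each edge between $S$ and a vertex $v\notin S$ to the highest node whose bag contains $v$. The total charge is at most $\Delta|S|$.

Process the nodes from the leaves upwards. Mark a node $t$ if its subtree, excluding the subtrees of the nodes already marked, has charge at least $w$. At most $\Delta|S|/w$ nodes are marked, and every component left after deleting them has charge less than $w$. Let $M$ consist of the marked nodes and the lowest common ancestors of pairs of them. Then $|M|\le2\Delta|S|/w$. Since $M$ is closed under lowest common ancestors, every component of $T-M$ has at most two neighbors in $M$, one above it and one below it. Put $Z=S\cup\bigcup_{t\in M}X_t$, so that $|Z|\le(2\Delta+1)|S|$.

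Let $C$ be a component of $G-Z$. The nodes whose bags meet $C$ lie in one component $T'$ of $T-M$. The charge of $T'$ is less than $w$, so $C$ has fewer than $w$ neighbors in $S$. A neighbor of $C$ in $Z\setminus S$ lies both in a bag of $T'$ and in a bag of $M$. Hence it lies in the bag of one of the at most two neighbors of $T'$. There are at most $2w$ such vertices.
\end{proof}

Consider a code on $G$ with $k\ge1$ logical qubits and distance at least $d$. Every component $C$ of $G-Z$ satisfies $|N(C)|+\tw(G[C])+1<4w\le d$, so $\lset(C)=0$ by Lemma~\ref{lem:thin}. By Claim~\ref{claim:split}, every $b\in\bset$ that vanishes on $Z$ lies in $\sset$. These vectors form a subspace of codimension at most $2|Z|$ in $\bset$. Therefore $2k\le2|Z|$, and $k\le(2\Delta+1)\tau_w(G)$. This proves Theorem~\ref{thm:rate}.\qed

\appendix

\section{Proofs Omitted from Section~\ref{sec:prelims}}

\subsection{Proof of Corollary~\ref{cor:routable}}

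Let $r\ge2$ be a power of two. The Bene\v{s} network~\cite{Benes,Leighton} is a graph with $r$ inputs, $r$ outputs, and $O(r\log r)$ vertices and edges, in which every bijection from the inputs to the outputs is realized by vertex-disjoint paths. Add an edge between outputs $2i-1$ and $2i$ for each $i\le r/2$, and call the resulting graph $J_r$. Its inputs form a routable set: given disjoint pairs of inputs, send the $i$th pair to outputs $2i-1$ and $2i$.

Let $\gamma=O(\log^2m)$ be the maximum degree of $X$. The simple graph underlying $X$ is a $\frac1{2\gamma}$-expander. By Theorem~\ref{thm:cn}, it contains $J_r$ as a minor for some $r\ge m/\polylog m$. Let $Y$ contain one vertex from the branch set of each input. Disjoint paths in $J_r$ correspond to disjoint connected unions of branch sets, so $Y$ is routable in $X$.\qed

\subsection{Proof of Theorem~\ref{thm:start}}

We use the following result. It is stated in~\cite{CC15} for a topological minor of maximum degree $3$; the subdivision that witnesses this minor is the required subgraph.

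\begin{theorem}[\cite{CC15}]\label{thm:sparsifier}
There is a constant $c_3$ such that every graph of sufficiently large treewidth $w$ has a subcubic subgraph of treewidth at least $w/\log^{c_3}w$.
\end{theorem}

Apply Theorem~\ref{thm:sparsifier} to the given graph, and call the resulting subcubic subgraph $G_0$. Call a path \emph{short} if it has one or two edges. Every vertex of $G_0$ lies on at most $12$ short paths, so every short path meets at most $33$ others. By greedy coloring, we can partition the short paths of $G_0$ into classes $\rset_1,\dots,\rset_{34}$, each consisting of vertex-disjoint paths.

We construct subgraphs $G_0\supseteq G_1\supseteq\dots\supseteq G_{34}$. Given $G_{j-1}$, let $\rset'_j$ consist of the paths of $\rset_j$ that are contained in $G_{j-1}$. Contract each of them to a vertex, and remove loops and parallel edges, to obtain a graph $K$. Replacing each contracted vertex by its path in a tree-decomposition of $K$ shows that $\tw(G_{j-1})+1\le3(\tw(K)+1)$. Apply Theorem~\ref{thm:sparsifier} to $K$ to get a subcubic subgraph $K'$. Let $G_j$ be the spanning subgraph of $G_{j-1}$ that has the edges of the paths in $\rset'_j$, one edge representing each edge of $K'$, and no other edges. Then $K'$ is a minor of $G_j$. For large $w$ it follows that
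\[
\tw(G_j)\ \ge\ \frac{\tw(G_{j-1})}{4\log^{c_3}w},
\]
and so $\tw(G_{34})\ge w/\polylog w$.

We claim that no short path $R$ in $G_{34}$ joins two vertices of degree $3$. Otherwise $R\in\rset'_j$ for some $j$, and both ends of $R$ have degree $3$ in $G_j$. Each end is then incident with two edges of $G_j$ outside $R$. By construction, $R$ has no chord in $G_j$. So these four edges are distinct, and they represent four distinct edges of $K'$ at the vertex obtained from $R$. This is impossible, since $K'$ is subcubic.

Finally, repeatedly delete vertices of degree at most $1$ from $G_{34}$, and discard the components that are cycles. What remains is a subdivision of a cubic multigraph. Let $H$ be the underlying simple graph of this multigraph. By the preceding paragraph, each edge of $H$ is represented by a path with at least two inner vertices. So $G_{34}$ contains a long subdivision of $H$. We can recover $G_{34}$ from $H$ by adding loops and parallel edges, subdividing edges, adding disjoint cycles, and adding vertices of degree at most $1$. None of these operations raises the treewidth above the larger of $2$ and its previous value. Hence $\tw(H)\ge\tw(G_{34})\ge w/\polylog w$ for large $w$.\qed

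\end{document}
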